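\documentclass[11pt,reqno]{amsproc}

\title[Hydrodynamic systems with discontinuous stresses]{Lagrangian-Eulerian Methods for Hydrodynamic Systems with Discontinuous Stresses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, esint}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\one}{{\mathbf 1}}
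\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\begin{document}
\begin{abstract}
We prove local existence, uniqueness and Lipschitz dependence in Lagrangian variables for Oldroyd-B type models and non-resistive magneto-hydrodynamics with discontinuous stresses. The initial stress is bounded and is approximated near each point, in a Dini sense, by measurable functions of one curvilinear coordinate. The initial velocity is Lipschitz or, for laws that are affine in the velocity gradient, belongs to a critical Besov space. For a generic constant stress confined to a convex drop, we find the necessary and sufficient condition on the drop for a solution with Lipschitz velocity to exist.
\end{abstract}

\maketitle

\section{Introduction}
In models of complex fluids and of highly conducting plasmas, a viscous fluid is driven by a field which it transports and stretches, and which does not diffuse. We write such models in $\Rr^d$, $d\ge 2$, as
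\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\pa_t u+u\cdot\na u-\Delta u+\na\pi=\dv\Sigma(\sigma),\\
\dv u=0,\\
\pa_t\sigma+u\cdot\na\sigma=F(\na u,\sigma).
\end{array}
\right.
\end{equation}
Here $\sigma$ takes values in a finite dimensional space, and $\Sigma$, $F$ are smooth and vanish at the origin. In the Oldroyd-B model $\sigma$ is a symmetric matrix, $\Sigma(\sigma)=\sigma$, and
\[
F(g,\sigma)=g\sigma+\sigma g^T-\sigma+g+g^T.
\]
In non-resistive MHD $\sigma=b$ is a vector, $\Sigma(b)=b\otimes b$ and $F(g,b)=gb$. In both cases $F(g,\sigma)=F_0(\sigma)+F_1(\sigma)g$; we call such laws affine. To leading order $\na u$ is a singular integral of $\Sigma(\sigma)$, so a bounded stress need not produce a Lipschitz velocity. The usual remedy is to take $\sigma$ in a space of continuous functions. This excludes a drop of polymer solution in its solvent, or a current sheet.

Constantin \cite{c}, building on \cite{cs}, proved local existence, uniqueness and Lipschitz dependence in Lagrangian variables for general $F$ and
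\[
u_0\in C^{1+\alpha}\cap W^{1,p},\qquad \sigma_0\in C^{\alpha}\cap L^p,\qquad 0<\alpha<1,\quad 1<p<\infty .
\]
A corrected version, in which the time regularity is that of the Lagrangian stress, was given by Constantin and La \cite{cl}. For affine laws there is a parallel theory in the critical spaces $\dot B^{d/p-1}_{p,1}\times\dot B^{d/p}_{p,1}$ (\cite{cm,cmrr,lty}), recently extended to all finite $p$ by Guo \cite{guo}. Norm inflation occurs when the last Besov index is raised (\cite{cny,lyz}); for ill-posedness in $L^\infty$ see \cite{em}. In all these well-posedness results the stress is continuous. Weak solutions of two dimensional viscoelasticity with discontinuous data near equilibrium were constructed by Hu and Lin \cite{hl}.

In this paper we remove the continuity assumption. Let $B_k=B(x,2^{-k})$. We say that a bounded function $\sigma$ is \emph{layered} if there is a constant $\Lambda$ such that, for almost every $x$, there is a Lipschitz function $\phi=\phi_x:\Rr^d\to\Rr$ with $|\na\phi|\le\Lambda$ and
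\begin{equation}\label{layered}
\sum_{k\ge 0}\left(\inf_{|e|=1}\fint_{B_k}|\na\phi-e|\,dy+\inf_{\ell}\fint_{B_k}|\sigma-\ell(\phi)|\,dy\right)\le\Lambda .
\end{equation}
The second infimum is over all bounded Borel functions $\ell$ of one real variable. Thus no regularity is required across the level sets of $\phi_x$. The functions $\phi_x$ at different points need not be related, and no modulus common to all points is assumed. H\"older functions, Dini continuous functions and elements of $B^{d/p}_{p,1}$, $p<\infty$, are layered. So are Dini continuous functions cut off along a $C^{1,\mathrm{Dini}}$ interface, and measurable laminates with curved layers (Remark \ref{examples}).

The main results are Theorems \ref{main}, \ref{rough} and \ref{drop}. The first two state that (\ref{sys}) has a unique local solution whenever $\sigma_0\in L^p\cap L^\infty$ is layered, $u_0$ is divergence-free, and either
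\[
u_0\in W^{1,\infty}\cap W^{1,p},\qquad\mbox{or}\qquad F\mbox{ is affine,}\quad p>d\quad\mbox{and}\quad u_0\in B^{d/p-1}_{p,1}.
\]
The Lagrangian variables depend in a Lipschitz manner on the data, for stresses with the same layers. In the first case uniqueness holds among all solutions with Lipschitz velocity and bounded stress, and in the second case it holds in a scale invariant class. These data include those of \cite{c,cl}, and those of the critical Besov theory in nonhomogeneous spaces.

The third theorem shows that the geometric condition is exact for convex drops. Let $\Sigma(\sigma)=\sigma$, let $u_0$ be as in the first case, and let $\Omega$ be bounded, open and convex. For every constant symmetric matrix $S_0$ outside a proper linear subspace, a solution with Lipschitz velocity issues from $\sigma_0=S_0\one_\Omega$ if and only if
\begin{equation}\label{dini}
\sup_{x\in\pa\Omega}\int_0^1\left(\frac12-\frac{|\Omega\cap B(x,r)|}{|B(x,r)|}\right)\frac{dr}{r}<\infty .
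\end{equation}
In particular, existence fails for general bounded stresses. We do not claim that (\ref{layered}) is necessary for every individual datum. It is not: in the Oldroyd-B model $u=0$, $\sigma=e^{-t}f(x)I$ is a solution for any $f$.

The proof keeps the Lagrangian-Eulerian iteration of \cite{c}, but replaces its commutator estimates. We subtract from $\na u$ the steady Stokes response to the stress. The difference solves a heat equation and is H\"older continuous for $t>0$; this is a form of the effective flux of Hoff \cite{hoff} and the effective velocity of Haspot \cite{haspot}. What remains can be done in any suitable Banach algebra of bounded functions on which double Riesz transforms act, and we show that every layered function in $L^p$ belongs to such an algebra.

The good behavior of even singular integrals at a smooth jump is known from vortex patches (\cite{chemin,bc,mov}). Tangential or piecewise regularity was used for inviscid MHD in \cite{hmidi} and for discontinuous viscosities in \cite{pz,lz,zodji}. Condition (\ref{layered}) and our use of Campanato's iteration are modeled on the linear theory of laminates and composites (\cite{ckv,ln}), in particular on the partial and piecewise Dini conditions of Dong \cite{dong}, Dong and Xu \cite{dx}, and Choi, Dong and Xu \cite{cdx}. Square-Dini conditions, which enter our norm, appear for elliptic equations in \cite{mm}.

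The second section sets up the Lagrangian variables and the basic identities. The third constructs the algebra. The fourth proves existence and Lipschitz dependence for Lipschitz initial velocities, and the fifth treats uniqueness and rough velocities. The sixth section is devoted to convex drops.

\section{Navier-Stokes flow coupled with added stress}
We fix $p\in(1,\infty)$, write $\|\cdot\|_r$ for the norm of $L^r(\Rr^d)$, and set
\[
\cL=L^p\cap L^\infty,\qquad \cW=W^{1,p}\cap W^{1,\infty},\qquad C^{\gamma,p}=C^\gamma\cap L^p,
\]
the last with norm $\|\cdot\|_{\gamma,p}$. Our conventions are $(\na u)_{ij}=\pa_ju_i$ and $(\dv S)_i=\pa_jS_{ij}$. Let $\QQ_{ij}=\pa_i\pa_j\Delta^{-1}$. Then $\QQ$ is the projection on gradients, and $\PP=I-\QQ$ is the Leray projection. The velocity gradient produced by a stress $S$ in steady Stokes flow is
\begin{equation}\label{K}
\KK S=\na(-\Delta)^{-1}\PP\dv S,\qquad (\KK S)_{ij}=-\PP_{ik}\QQ_{jl}S_{kl}.
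\end{equation}
Solutions of (\ref{sys}) are understood in distributions. They are weakly continuous in time, and the pressure is eliminated by $\PP$. A \emph{Lipschitz solution} is one with $u\in L^\infty(0,T;\cW)$ and $\sigma\in L^\infty(0,T;\cL)$. The Lagrangian variables are the flow $X(a,t)$ of $u$ and
\[
v=\pa_tX=u\circ X,\qquad g=(\na u)\circ X,\qquad \tau=\sigma\circ X.
\]
When $u\in L^1(0,T;W^{1,\infty})$, bounded weak solutions of the transport equation are given by characteristics, so the equation for $\sigma$ is equivalent to $\pa_t\tau=F(g,\tau)$.

The paths in our iteration do not preserve volume. For a bi-Lipschitz, orientation preserving map $X$ we put
\[
M=\na X,\qquad A=(\det M)M^{-1},\qquad \QQ^Xf=\big(\QQ(f\circ X^{-1})\big)\circ X,
\]
and define $\KK^X$ in the same way. By the chain rule, a field $f$ is curl-free if and only if $M^T(f\circ X)$ is. By a change of variables, $f$ is divergence-free if and only if $A(f\circ X)$ is. (In MHD $\tau=Mb_0$ and $\det M=1$, so the condition $\dv b=0$ is preserved.) Thus $M^T\QQ^Xf$ is curl-free and $A(\QQ^Xf-f)$ is divergence-free, which gives
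\begin{equation}\label{conj}
\mathbb L\,\QQ^X=\QQ A,\qquad \mathbb L=\QQ A+\PP M^T=I+\QQ(A-I)+\PP(M-I)^T .
\end{equation}

We write $\delta f=f_1-f_2$ for differences. Let $X_1,X_2$ satisfy $|M_j-I|\le\frac12$. The maps $X_\lambda=X_2+\lambda\,\delta X$, $0\le\lambda\le1$, are uniformly bi-Lipschitz, and
\begin{equation}\label{pull}
f\circ X_1-f\circ X_2=\int_0^1(\na f\circ X_\lambda)\,\delta X\,d\lambda .
\end{equation}
In the opposite direction, for $1<r<\infty$,
\begin{equation}\label{push}
\begin{gathered}
f_1\circ X_1^{-1}-f_2\circ X_2^{-1}=f^0+\dv f^1,\\
\|f^0\|_r\le C\|\delta f\|_r+C\big\||f_2|\,|\delta M|\big\|_r,\qquad \|f^1\|_r\le C\big\||f_2|\,|\delta X|\big\|_r .
\end{gathered}
\end{equation}
Indeed, the left side tested against $\varphi$ equals
\[
\int\delta(f\det M)\,\varphi\circ X_1\,da+\int f_2\det M_2\,(\varphi\circ X_1-\varphi\circ X_2)\,da,
\]
and we apply (\ref{pull}) to $\varphi$.

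Now let $X$ be the flow of a bounded Lipschitz field $\bar u$, not necessarily divergence-free. Let $S=\Sigma(\tau)\circ X^{-1}$, and let $u\in L^1(0,T;W^{1,r})$ be a divergence-free solution of
\begin{equation}\label{oseen}
\pa_tu-\Delta u=\PP(\dv S-\bar u\cdot\na u).
\end{equation}
For rough $f$, the expression $\bar u\cdot\na f$ means $\dv(f\otimes\bar u)-f\dv\bar u$. We introduce
\begin{equation}\label{vars}
\begin{gathered}
\bar g=(\na\bar u)\circ X,\qquad g=(\na u)\circ X,\qquad w=\KK^X\Sigma(\tau),\\
H=\na u-\KK S,\qquad h=H\circ X=g-w,
\end{gathered}
\end{equation}
and assume that $w$ is Lipschitz in time with values in $L^r$. In distributions,
\begin{gather*}
\na\PP\dv S=-\Delta\KK S,\qquad (\pa_t+\bar u\cdot\na)\KK S=(\pa_tw)\circ X^{-1},\\
\na\PP(\bar u\cdot\na u)=\bar u\cdot\na(\na u)+\TT(\na u\,\na\bar u),
\end{gather*}
where $(\TT G)_{ij}=G_{ij}-\QQ_{ij}\tr G$. The last identity uses $\dv(\bar u\cdot\na u)=\tr(\na u\,\na\bar u)$. Taking the gradient of (\ref{oseen}) we obtain
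\begin{equation}\label{Heq}
\pa_tH-\Delta H=\cR:=-\bar u\cdot\na H-(\pa_tw)\circ X^{-1}-\TT\big((g\bar g)\circ X^{-1}\big).
\end{equation}
No spatial derivative of the stress appears on the right side.

We shall use the classical maximal regularity of the heat equation: for $1<r<\infty$, the operator $f\mapsto\int_0^t\na\na e^{(t-s)\Delta}f(s)ds$ is bounded in $L^r(\Rr^d\times(0,T))$.

\section{Bounds on operators and products}
A Banach space $E$ of functions on $\Rr^d$ is an \emph{admissible algebra} if there are $\gamma\in(0,1)$ and $\kappa\ge1$, with $(\kappa+1)\gamma<2$, such that:
\begin{itemize}
\item[(E1)] $C^{\gamma,p}\subset E\subset\cL$ continuously, and $\|f_1f_2\|_E\le C\|f_1\|_E\|f_2\|_E$;
\item[(E2)] if $\Phi:\Rr^n\to\Rr$ is smooth, $\Phi(0)=0$ and $\|f\|_\infty\le R$, then $\|\Phi(f)\|_E\le C_{\Phi,R}(1+\|f\|_E)^\kappa$;
\item[(E3)] the operators $\QQ_{ij}$ are bounded in $E$.
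\end{itemize}
Vectors and matrices belong to $E$ if their components do. Writing $\Phi(y)-\Phi(y')=\Psi(y,y')(y-y')$ with smooth $\Psi$, we get, for $\|f_j\|_\infty\le R$,
\begin{equation}\label{lipcomp}
\|\Phi(f_1)-\Phi(f_2)\|_E\le C(1+\|f_1\|_E+\|f_2\|_E)^\kappa\|f_1-f_2\|_E .
\end{equation}
The classical example is $C^{\alpha,p}$, with $\gamma=\alpha$ and $\kappa=1$.

A \emph{system of layers} assigns to each $x$ in a set $\mathcal G$ of full measure a Lipschitz function $\phi=\phi_x$ and unit vectors $e_k=e_k(x)$ such that, with $\Lambda$ independent of $x$,
\begin{equation}\label{layers}
|\na\phi|\le\Lambda,\qquad \sum_{k\ge0}\fint_{B_k}|\na\phi-e_k|\le\Lambda .
\end{equation}
No measurability in $x$ is needed. For fixed $x$ we use a strong and a weak measure of size,
\[
\|f\|_{B_k}=\Big(\fint_{B_k}|f|^2\Big)^{\frac12},\qquad \|f\|^*_{B_k}=\sup_{\psi,\lambda}\Big|\fint_{B_k}f\,\psi\,\lambda(\phi)\Big| .
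\]
Here $\lambda$ ranges over Borel functions with $|\lambda|\le1$, and $\psi$ over functions on $\Rr^d$ that vanish outside $B_k$ and obey $|\psi(y)-\psi(y')|\le(2^k|y-y'|)^{1/2}$. Clearly
\begin{equation}\label{weakprops}
\|f\|^*_{B_k}\le\fint_{B_k}|f|\le\|f\|_{B_k},\qquad \|\lambda(\phi)f\|^*_{B_k}\le\sup|\lambda|\,\|f\|^*_{B_k}.
\end{equation}
Both measures increase at most by a constant factor when $k$ is replaced by $k+1$. The \emph{layered algebra} of the system is the space $E$ with norm
\begin{gather*}
\|f\|_E=\|f\|_{\cL}+\sup_{x\in\mathcal G}N_x(f),\\
N_x(f)=\inf_{(\ell_k)}\Big\{\sup_k\sup|\ell_k|+\Big(\sum_k\|f-\ell_k(\phi)\|_{B_k}^2\Big)^{\frac12}+\sum_k\|f-\ell_k(\phi)\|^*_{B_k}\Big\},
\end{gather*}
where the infimum is over sequences of Borel functions of one variable.

\begin{thm}\label{algebra}
Every layered algebra is admissible, with $\kappa=2$ and any $\gamma\in(0,\frac23)$. The constants depend on the layers only through $\Lambda$. Every layered function in $\cL$ belongs to a layered algebra.
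\end{thm}

\begin{thm}\label{conjthm}
Let $E$ be admissible and $1<r<\infty$. For small $\|M-I\|_\infty$, the operators $\QQ^X$ and $\KK^X$ in $L^r$ are given by analytic functions of $M-I\in L^\infty$. For small $\|M-I\|_E$ they are bounded in $E$ and are given by analytic functions of $M-I\in E$. In that case $\{f\circ X^{-1}:f\in E\}$ is again an admissible algebra.
\end{thm}

\begin{rem}\label{examples}
The following bounded functions are layered.

(i) Functions for which $\sum_k\inf_c\fint_{B_k}|\sigma-c|$ is bounded in $x$. For these $\ell$ can be taken constant, so those in $L^p$ belong to every layered algebra. They include Dini continuous functions. They also include $B^{d/r}_{r,1}$, $1\le r<\infty$, because in terms of Littlewood-Paley blocks
\[
\inf_c\fint_{B_k}|\sigma-c|\le C\sum_{j\le k}2^{j-k}\|\Delta_j\sigma\|_\infty+C\sum_{j>k}2^{kd/r}\|\Delta_j\sigma\|_r .
\]

(ii) Functions $\sigma(y)=\Psi(\phi(y),y)$, where $\na\phi$ is bounded and Dini continuous, and $\Psi$ is bounded, Borel, Dini continuous in $y$ uniformly in the first variable, and zero when $|\na\phi(y)|<2c$, for some $c>0$. We take $\phi_x=\phi/|\na\phi(x)|$ for $x$ in $U=\{|\na\phi|>c\}$, and $\phi_x(y)=y_1$ otherwise.

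(iii) The function $\one_\Omega$, if for each $x\in\pa\Omega$ there is a half space $\Pi_x$ with $\sum_k\fint_{B_k}|\one_\Omega-\one_{\Pi_x}|\le C$. At an arbitrary point $x'$ we take for $\phi$ the coordinate normal to $\pa\Pi_x$, where $x$ is a nearest boundary point. If $2^{-k}\le|x-x'|$ then $\one_\Omega$ is constant in $B(x',2^{-k})$, and otherwise $B(x',2^{-k})\subset B(x,2^{1-k})$. This covers bounded $C^{1,\mathrm{Dini}}$ domains.

A layered function remains layered if we adjoin components of type (i) and then apply a locally Lipschitz map.
\end{rem}

\begin{proof}[Proof of Theorem \ref{conjthm}]
The matrix $A$ is a polynomial in $M$. The operator $\mathbb L$ in (\ref{conj}) is inverted by a Neumann series, in $L^r$ and in $E\subset L^p$ respectively, and $\QQ^X=\mathbb L^{-1}\QQ A$. By (\ref{K}), $\KK^X$ is a polynomial in the entries of $\QQ^X$. For the last assertion, (E1) and (E2) are invariant under bi-Lipschitz changes of variables, and (E3) is the boundedness of $\QQ^X$ in $E$.
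\end{proof}

The proof of Theorem \ref{algebra} rests on three lemmas. In them $x$ and $\phi$ are fixed, $|\na\phi|\le\Lambda$, $e$ is a unit vector, and constants depend on $d$ and $\Lambda$.

\begin{lemma}\label{split}
Let $\ell:\Rr\to\Rr^d$ be bounded and Borel, and set
\[
V=(e\cdot\ell(\phi))\na\phi,\qquad W=(e\cdot\na\phi)\ell(\phi)-(\ell(\phi)\cdot\na\phi)e .
\]
Then $V=\na\varphi$ and $W=\dv\mathcal A$, where $\mathcal A$ is antisymmetric and $|\na\varphi|+|\na\mathcal A|\le C\sup|\ell|$. In particular $\dv W=0$. Moreover,
\[
|V-(e\cdot\ell(\phi))e|+|\ell(\phi)-V-W|\le4\sup|\ell|\,|\na\phi-e| .
\]
\end{lemma}
\begin{proof}
Let $L$ be a primitive of $\ell$. The chain rule $\pa_jL(\phi)=\ell(\phi)\pa_j\phi$ holds almost everywhere, because $\na\phi$ vanishes almost everywhere on the preimage of a null set. We take $\varphi=e\cdot L(\phi)$ and $\mathcal A=L(\phi)\otimes e-e\otimes L(\phi)$. The inequality follows by replacing $\na\phi$ with $e$ in $V$ and $W$.
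\end{proof}

\begin{lemma}\label{weakQ}
Let $0\le\eta\le1$ be supported in $B_k$, with $|\na\eta|\le2^{k+2}$. For a vector field $f\in L^2(B_k)$,
\[
\|\QQ(\eta f)\|_{B_k}\le\|f\|_{B_k},\qquad \|\QQ(\eta f)\|^*_{B_k}\le C\|f\|^*_{B_k}+C\|\na\phi-e\|_{B_k}\|f\|_{B_k}.
\]
\end{lemma}
\begin{proof}
The first bound holds because $\QQ$ is an orthogonal projection. For the second we rescale to $k=0$. Take a test pair $\psi,\lambda$, and apply Lemma \ref{split} to $\ell=\lambda c$, where $c$ is a unit vector. We claim that
\begin{equation}\label{divcurl}
\|\PP(\psi V)\|_{C^{1/2}}+\|\QQ(\psi W)\|_{C^{1/2}}\le C .
\end{equation}
The components of both fields are linear combinations of expressions
\[
\pa_l\Delta^{-1}\big(\pa_i(\psi\,\pa_j\varphi)-\pa_j(\psi\,\pa_i\varphi)\big),\qquad |\na\varphi|\le C.
\]
For the first we use $(\PP f)_j=\Delta^{-1}\pa_i(\pa_if_j-\pa_jf_i)$, and for the second the antisymmetry of $\mathcal A$. The Littlewood-Paley block of such an expression at frequency $2^n$, $n\in\mathbb Z$, is
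\[
\int\big(\pa_i\chi_n(y-y')\,\pa_j\varphi(y')-\pa_j\chi_n(y-y')\,\pa_i\varphi(y')\big)\psi(y')\,dy',
\]
where $\chi_n(y)=2^{n(d-1)}\chi(2^ny)$ and $\chi$ is a Schwartz function. The block is bounded by $C2^{nd}$, because $\psi$ vanishes outside $B_0$. The integral is zero if $\psi$ is replaced by a constant, by integration by parts. So we may replace $\psi(y')$ by $\psi(y')-\psi(y)$, and this bounds the block by $C2^{-n/2}$. The two bounds prove (\ref{divcurl}).

Since $\QQ(\psi V)=\psi V-\PP(\psi V)$, Lemma \ref{split} and (\ref{divcurl}) give
\[
\QQ(\psi\,\ell(\phi))=\psi\,(e\cdot\ell(\phi))e+\psi_1+\psi_2,\qquad \|\psi_1\|_{C^{1/2}}\le C,\quad \|\psi_2\|_2\le C\|\na\phi-e\|_{B_0}.
\]
We integrate against $\eta f$ and use the symmetry of $\QQ$. The function $\eta\psi$ and the components of $\eta\psi_1$ are bounded multiples of test functions, and the lemma follows.
\end{proof}

\begin{lemma}\label{camp}
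Let $[\,\cdot\,]_k$ stand for either $\|\cdot\|_{B_k}$ or $\|\cdot\|^*_{B_k}$. For $z\in L^2(B_0)$ let $o_k=\inf_c[z-c]_k$, and let $\zeta_k$ be the infimum of $[z-P]_k$ over harmonic functions $P\in L^2(B_k)$. Then, for $j=1,2$, $N\le\infty$ and $0<\alpha<1$,
\[
\sum_{k\le N}o_k^j\le C\Big(o_0^j+\sum_{k\le N}\zeta_k^j\Big),\qquad \sup_k2^{k\alpha}o_k\le C_\alpha\Big(o_0+\sup_k2^{k\alpha}\zeta_k\Big).
\]
\end{lemma}
\begin{proof}
The mean value property with a smooth radial weight gives $\sup_{B_{k+1}}|\na P|\le C2^k\|P-c\|^*_{B_k}$ for every constant $c$. Comparing $z$ with the constant $P(x)$ in $B_{k+n}$, $n\ge1$, we find
\[
o_{k+n}\le C2^{-n}o_k+C_n\zeta_k .
\]
We fix $n$ with $C2^{-n}\le\frac12$, or with $C2^{-n}\le\frac122^{-n\alpha}$ for the last bound. We take the corresponding norm over finitely many $k$, use $o_k\le C_no_0$ for $k<n$, and absorb the first term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebra}]
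The seminorms $N_x$ are countably subadditive along series that converge in $\cL$, so $E$ is complete. The choice $\ell_k=f(x)$ shows that $C^{\gamma,p}\subset E$.

If $\sigma$ is layered, then (\ref{layered}) provides a system of layers. We may truncate the functions $\ell$ so that $|\ell|\le\|\sigma\|_\infty$. Then $\|\sigma-\ell(\phi)\|^2_{B_k}\le2\|\sigma\|_\infty\fint_{B_k}|\sigma-\ell(\phi)|$, and $\sigma\in E$ by (\ref{weakprops}).

For products we write, with $\ell=\ell_k(\phi)$ and $\ell'=\ell_k'(\phi)$,
\[
ff'-\ell\ell'=(f-\ell)\ell'+\ell(f'-\ell')+(f-\ell)(f'-\ell').
\]
The first two terms are handled by (\ref{weakprops}). The last has strong size at most $\|f-\ell\|_\infty\|f'-\ell'\|_{B_k}$. Its weak size is at most $\|f-\ell\|_{B_k}\|f'-\ell'\|_{B_k}$, which is summable by the Cauchy-Schwarz inequality. This proves (E1). For (E2) we may assume that $\Phi$ has compact support. Then $|\Phi(f)-\Phi(\ell)|\le C|f-\ell|$ and
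\[
\Phi(f)-\Phi(\ell)=D\Phi(\ell)(f-\ell)+O(|f-\ell|^2),
\]
which gives (E2) with $\kappa=2$.

It remains to prove (E3). Let $f$ be a vector field with $\|f\|_E\le1$, and let $x\in\mathcal G$. We choose nearly optimal $\ell_k$, so that $\sup|\ell_k|\le C$, and set
\[
a_k=\|f-\ell_k(\phi)\|_{B_k}+\|\na\phi-e_k\|_{B_k},\qquad b_k=\|f-\ell_k(\phi)\|^*_{B_k}+\fint_{B_k}|\na\phi-e_k|+a_k^2 .
\]
By (\ref{layers}), $\sum a_k^2\le\sum b_k\le C$. Lemma \ref{split}, applied to $\ell_k$ and $e_k$, gives
\[
f=V_k+W_k+r_k,\qquad \|r_k\|_{B_k}\le Ca_k,\qquad \|r_k\|^*_{B_k}\le Cb_k .
\]
Let $\eta_k$ be a cutoff as in Lemma \ref{weakQ}, equal to $1$ in $B_{k+1}$. The field
\[
P_k=\QQ f-V_k-\QQ(\eta_kr_k)
\]
is curl-free, and its divergence in $B_{k+1}$ is $\dv W_k=0$. Hence it is harmonic in $B_{k+1}$. We compare it with
\begin{equation}\label{z}
z=\QQ f-(f\cdot\na\phi)\na\phi,
\end{equation}
which does not depend on $k$. We have
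\[
z-P_k=\QQ(\eta_kr_k)+\big(e_k\cdot(\ell_k(\phi)-f)\big)e_k+O(|\na\phi-e_k|).
\]
By Lemma \ref{weakQ}, $\|z-P_k\|_{B_{k+1}}\le Ca_k$ and $\|z-P_k\|^*_{B_{k+1}}\le Cb_k$. Also $\|z\|_{B_0}\le C$, because $\QQ$ is bounded in $L^{\max\{p,2\}}$.

Let $c_k$ be the average of $z$ with a fixed smooth, compactly supported, nonnegative weight rescaled to $B_k$. Then $|c_k-c|\le C\|z-c\|^*_{B_k}$ for every constant $c$. So $c_k$ is a best constant approximation of $z$ up to a fixed factor, for both measures of size. Lemma \ref{camp} now gives
\[
\sum_k\|z-c_k\|_{B_k}^2+\sum_k\|z-c_k\|^*_{B_k}\le C .
\]
Since $|c_0|\le C$ and $|c_{k+1}-c_k|\le C\|z-c_k\|^*_{B_k}$, we have $|c_k|\le C$ for all $k$. By (\ref{z}) the weighted averages of $\QQ f$ are bounded as well. Thus $|\QQ f(x)|\le C$ at each Lebesgue point $x\in\mathcal G$, and $\|\QQ f\|_\infty\le C$. Finally, the approximants $c_k+(e_k\cdot\ell_k)e_k$ show that $N_x(\QQ f)\le C$.
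\end{proof}

\section{Bounds on solutions}
Let $E$ be an admissible algebra. We fix $q\ge p$ so large that
\begin{equation}\label{exps}
\theta=\frac\gamma2,\qquad \nu=\frac d{2q}\qquad\mbox{satisfy}\qquad \mu:=\theta+\nu<\frac12,
\end{equation}
and we put $Y=L^p\cap L^q$, $Y^{-1}=W^{-1,p}\cap W^{-1,q}$. For $0<t\le1$ and $j=0,1$,
\begin{equation}\label{heat}
\|\na^je^{t\Delta}f\|_Y\le Ct^{-\frac j2}\|f\|_Y,\qquad \|\na^je^{t\Delta}f\|_{\gamma,p}\le Ct^{-\frac j2}\min\{t^{-\theta}\|f\|_{\cL},\,t^{-\mu}\|f\|_Y\}.
\end{equation}
The path space $\cV$ consists of the fields $v\in C((0,T];\cW)$ with $\na v\in C((0,T];E)$ and
\[
\|v\|_{\cV}=\sup_{0<t\le T}\big(\|v(t)\|_{\cW}+t^\theta\|\na v(t)\|_E\big)<\infty .
\]
We take data with $\dv u_0=0$ and $\|u_0\|_{\cW}+\|\sigma_0\|_E\le R$, and we define a map $v\mapsto v^{new}$ on the ball $\|v\|_{\cV}\le\Gamma$. Constants $C_0$ may depend on $R$ but not on $\Gamma$. Constants $C$ may depend on both. We write $\ve$ for any quantity that tends to zero with $T$ when $R$ and $\Gamma$ are fixed. Throughout, $T$ is small in terms of $R$ and $\Gamma$. When two paths and two sets of data are compared, we write
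\[
D=\|\delta v\|_{\cV},\qquad D_0=\|\delta u_0\|_{\cW}+\|\delta\sigma_0\|_E .
\]

We start with the Lagrangian quantities. Let $X=a+\int_0^tv\,ds$ and $\bar u=v\circ X^{-1}$, so that $\bar g=(\na v)M^{-1}$. Then $\|M-I\|_E\le\ve$, $\|\delta X\|_{\cW}\le tD$, and
\[
\|\bar g\|_{\cL}+t^\theta\|\bar g\|_E\le C,\qquad \|\delta\bar u\|_\infty+\|\delta\bar g\|_{\cL}+t^\theta\|\delta\bar g\|_E\le CD .
\]
We solve
\begin{equation}\label{ode}
\pa_t\tau=F(\bar g,\tau),\qquad\tau(0)=\sigma_0
\end{equation}
as an ODE in $E$. In the unit ball about $\sigma_0$, the right side and its Lipschitz constant are bounded by the integrable function $Ct^{-\kappa\theta}$, by (E2) and (\ref{lipcomp}). So the solution stays in that ball. Gronwall's inequality gives
\begin{equation}\label{tauest}
\|\pa_t\tau\|_{\cL}+t^{\kappa\theta}\|\pa_t\tau\|_E\le C,\qquad \|\pa_t\delta\tau\|_{\cL}+t^{(\kappa+1)\theta}\|\pa_t\delta\tau\|_E\le C(D_0+D).
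\end{equation}
We apply Theorem \ref{conjthm} to $w=\KK^X\Sigma(\tau)$, in $E$ for $w$ itself and in $Y$ for its time derivative. Since $\pa_tM=\na v$, we obtain
\begin{equation}\label{west}
\begin{gathered}
\|w\|_E\le C_0,\qquad \|\delta M\|_E+\|\delta\tau\|_E+\|\delta w\|_E\le CD_0+\ve D,\\
\|\pa_tw\|_Y\le C,\qquad \|\pa_t\delta w\|_Y\le C(D_0+D).
\end{gathered}
\end{equation}

Next we solve the linear equation (\ref{oseen}) with initial velocity $u_0$, and set
\[
v^{new}=u\circ X,\qquad\mbox{so that}\qquad \na v^{new}=gM=(h+w)M .
\]
With $\bar u\cdot\na u$ written in divergence form, Duhamel's formula is a Volterra equation with kernel $O((t-s)^{-1/2})$ in $Y$. It has a unique solution $u\in C([0,T];Y)$. This solution is divergence-free and obeys $\|u\|_Y\le C_0$. By maximal regularity $\na u\in L^1(0,T;Y)$, so (\ref{Heq}) holds. The initial value is $H_0=\na u_0-\KK\Sigma(\sigma_0)$, and $\|H_0\|_{\cL}\le C_0$.

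Because $g\circ X^{-1}=H+\KK S$, equation (\ref{Heq}) is in turn a linear Volterra equation for $H$. It has at most one solution in $L^1(0,T;Y)$, and iteration produces one with $\|H\|_Y+t^{1/2}\|\na H\|_Y\le C$. Thus $\|\cR\|_Y\le Ct^{-1/2}$, and (\ref{heat}) yields
\begin{equation}\label{Hest}
\|H-e^{t\Delta}H_0\|_{\gamma,p}\le Ct^{\frac12-\mu},\qquad \|\na H\|_Y\le Ct^{-\frac12},\qquad \|\na H\|_{\gamma,p}\le Ct^{-\frac12-\theta}.
\end{equation}
By (E1), $\|h\|_{\cL}+t^\theta\|h\|_E\le C_0+\ve$. Also, $h$ is continuous on $(0,T]$ with values in $C^{\gamma,p}$, by interpolation. Using $\|f\|_\infty\le C_0(\|f\|_p+\|\na f\|_\infty)$ for $v^{new}$, we conclude that
\begin{equation}\label{invariance}
\|v^{new}\|_{\cV}\le C_0+\ve .
\end{equation}

We turn to differences. By (\ref{pull}) and (\ref{Hest}),
\begin{equation}\label{hH}
\|\delta h-\delta H\circ X_1\|_{\gamma,p}=\|H_2\circ X_1-H_2\circ X_2\|_{\gamma,p}\le Ct^{\frac12-\theta}D .
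\end{equation}
In particular $\|\delta g\|_Y\le C(\|\delta H\|_Y+D_0+D)$. We have
\begin{equation}\label{dR}
\delta\cR=-\delta\bar u\cdot\na H_2-\bar u_1\cdot\na\delta H-\delta\big((\pa_tw)\circ X^{-1}\big)-\TT\,\delta\big((g\bar g)\circ X^{-1}\big).
\end{equation}
The first term is bounded in $Y$ by $Ct^{-1/2}D$. By (\ref{push}) and (\ref{west}), the others are bounded in $Y^{-1}$ by $C(\|\delta H\|_Y+D_0+D)$. Since $\|\delta H_0\|_{\cL}\le CD_0$, Duhamel's formula gives first $\|\delta H\|_Y\le C(D_0+D)$, and then
\[
\|\delta H-e^{t\Delta}\delta H_0\|_{\gamma,p}\le Ct^{\frac12-\mu}(D_0+D).
\]
Together with (\ref{hH}) and (\ref{west}), this shows that
\begin{equation}\label{dg}
\|\delta g\|_{\cL}+t^\theta\|\delta g\|_E\le CD_0+\ve D .
\end{equation}
The same bound follows for $\na\delta v^{new}=\delta(gM)$.

It remains to bound $\delta v^{new}$ in $L^p$. Since $\bar u\cdot\na u=(gv)\circ X^{-1}$, (\ref{push}) bounds $\delta S$ and $\delta(\bar u\cdot\na u)$ in $W^{-1,p}$ by $C(D_0+D)$. Hence $\|\delta u\|_{W^{-1,p}}\le CD_0+\ve D$ by (\ref{oseen}). By (\ref{push}) and (\ref{dg}), $\|\na\delta u\|_{W^{-1,p}}$ has the same bound. Therefore so does $\|\delta u\|_p$, and by (\ref{pull}) so does $\|\delta v^{new}\|_p$. We have proved that
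\begin{equation}\label{contraction}
\|\delta v^{new}\|_{\cV}\le CD_0+\ve D .
\end{equation}

\begin{thm}\label{main}
Let $E$ be an admissible algebra, let $\beta=1-(\kappa+1)\theta$, and let $R>0$. There are $T>0$ and $C$ such that the following holds for all data with $\dv u_0=0$ and $\|u_0\|_{\cW}+\|\sigma_0\|_E\le R$.

\noindent (A) There is a Lipschitz solution of (\ref{sys}) on $[0,T]$ with $v\in\cV$ and with $\na X-I$ and $\tau$ in $C^\beta(0,T;E)$. At each time, $\sigma(t)$ belongs to an admissible algebra.

\noindent (B) Two such solutions obey
\[
\|\delta v\|_{\cV}+\|\na\delta X\|_{C^\beta(0,T;E)}+\|\delta\tau\|_{C^\beta(0,T;E)}\le C\big(\|\delta u_0\|_{\cW}+\|\delta\sigma_0\|_E\big).
\]

\noindent (C) Any Lipschitz solution with the same data coincides with the one in (A) on their common interval of existence.

In particular, (A)--(C) apply to every divergence-free $u_0\in W^{1,p}\cap W^{1,\infty}$ and every layered $\sigma_0\in L^p\cap L^\infty$, with any prescribed $\beta\in(0,1)$.
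\end{thm}

\begin{proof}
We choose $\Gamma=C_0+1$, with $C_0$ from (\ref{invariance}), and then $T$ small. By (\ref{invariance}) and (\ref{contraction}), the map $v\mapsto v^{new}$ is a contraction of the ball. At the fixed point $\bar u=u$. So $X$ is the flow of the divergence-free field $u$, and $(u,\tau\circ X^{-1})$ solves (\ref{sys}). The time regularity follows from (\ref{tauest}), and the last assertion of (A) follows from Theorem \ref{conjthm}. For two fixed points (\ref{contraction}) gives $D\le CD_0$, and (B) follows from (\ref{tauest}). Part (C) is proved in the next section. The final statement follows from Theorem \ref{algebra}.
\end{proof}

\begin{rem}
If $E=C^{\alpha,p}$ and $\na u_0\in C^{\alpha,p}$, then $H_0\in C^{\alpha,p}$. With this norm on the data, the proof works without the weight $t^\theta$ and gives the bounds of \cite{c,cl}, with $\beta=1$.
\end{rem}

Smooth interfaces keep their regularity. Here and in the last section we use the notation
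\[
\omega_k(f)=\inf_\ell\|f-\ell(\phi_x)\|_{B_k}.
\]
By truncation we may assume that $|\ell|\le\|f\|_\infty$. Hence
\begin{equation}\label{omega}
\omega_k(ff')\le\|f\|_\infty\,\omega_k(f')+\|f'\|_\infty\,\omega_k(f),\qquad \omega_k(\Phi(f))\le C_{\Phi,\|f\|_\infty}\,\omega_k(f).
\end{equation}

\begin{prop}
Let $\sigma_0\in\cL$ be as in Remark \ref{examples} (ii), with Dini continuity replaced by H\"older continuity of order $\alpha\in(0,1)$, and let $u_0\in\cW$ be divergence-free. For small $t$, the function $\phi\circ X(t)^{-1}$ is locally $C^{1+\alpha}$ in $X(U,t)$ and its gradient does not vanish there.
\end{prop}
\begin{proof}
We use the layers of Remark \ref{examples} (ii), with $e_k=\na\phi_x(x)$, and the space with norm $\|f\|_{\cL}+\sup_{x,k}2^{k\alpha}\omega_k(f)$. By (\ref{omega}) it satisfies (E1) and (E2) with $\gamma=\alpha$, $\kappa=1$. It embeds in the layered algebra. For $f$ in its unit ball, the proof of Theorem \ref{algebra} applies with $a_k\le C2^{-k\alpha}$, and Lemma \ref{camp} gives $\inf_c\|z-c\|_{B_k}\le C2^{-k\alpha}$ for the field (\ref{z}). This proves (E3), so Theorem \ref{main} applies.

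Each row $f$ of $M-I$ satisfies $\QQ f=f$. Let $n=\na\phi/|\na\phi|$. The bound on the oscillation of $z$ and Campanato's characterization of H\"older spaces show that $M'=M(I-n\otimes n)$ is locally $C^\alpha$ in $U$. Since $\det M=1$,
\[
\na(\phi\circ X^{-1})\circ X=M^{-T}\na\phi=(\cof M)\na\phi=(\cof M')\na\phi ,
\]
and the claim follows.
\end{proof}

\section{Uniqueness and rough velocities}
We now estimate differences in scale invariant norms which do not involve $E$. We keep the exponents (\ref{exps}); in particular $q>d$. For $0<t\le1$ let
\begin{gather*}
|f|_t=t^{-\nu}\|f\|_q,\qquad |f|_t^+=|f|_t+t^\theta[f]_\gamma,\\
|f|_t^-=\inf\{|f^0|_t+t^{-\frac12}|f^1|_t:\ f=f^0+\dv f^1\},
\end{gather*}
where $[f]_\gamma$ is the H\"older seminorm. These are the norms of $f(\sqrt t\,\cdot)$ in $L^q$, $C^{\gamma,q}$ and $W^{-1,q}$. By scaling and Morrey's inequality,
\begin{equation}\label{morrey}
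\|f\|_\infty\le C|f|_t^+\le C\big(|f|_t+t^{\frac12}|\na f|_t\big).
\end{equation}
The operator $\mathbb J_t=\int_0^t\na e^{s\Delta}ds$ has components that satisfy $\pa_j\mathbb J_{t,i}=(e^{t\Delta}-I)\QQ_{ij}$. Therefore
\begin{equation}\label{J}
\dv\mathbb J_t=e^{t\Delta}-I,\qquad |\mathbb J_tf|_t\le Ct^{\frac12}|f|_t^- .
\end{equation}

We use time weights in the manner of Kato \cite{kato}, made slowly varying like the frequency envelopes of Tao \cite{tao}. An \emph{envelope} is a function $\rho$ on $(0,1]$ with
\[
\rho(t)\ge t^{\nu/4},\qquad \rho(s)\le\max\{s/t,t/s\}^{\nu/4}\rho(t),\qquad \int_0^1\rho(t)\frac{dt}t<\infty .
\]
In this section $\ve$ denotes any quantity that tends to zero with $T+\int_0^T\rho\,dt/t$, and constants do not otherwise depend on $\rho$. For $t\le T$ and $j=1,2$,
\begin{equation}\label{env}
\rho(t)\le\ve,\qquad t^{1-\nu}\le\ve\rho(t),\qquad \int_0^t\Big(1-\frac st\Big)^{-\frac12}\rho(s)^js^{\nu-1}ds\le C\rho(t)^jt^\nu .
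\end{equation}
The path norms are
\[
\|v\|_{(0)}=\sup_{0<t\le T}\frac{t^{1/2}|v|_t+t|\na v|_t}{\rho(t)},\qquad \|v\|_{(1)}=\|v\|_{(0)}+\sup_{0<t\le T}\frac{t\|\na v\|_E}{\rho(t)} .
\]

Given $v$, we define $X$, $\bar u$, $\tau$ and $S$ as before. At this regularity $u\dv\bar u$ need not be integrable in time, so we remove its low frequencies. Equation (\ref{oseen}) is replaced by
\begin{equation}\label{oseen2}
\pa_tu-\Delta u=\PP\dv(S-\cB),\qquad \cB=u\otimes\bar u+\mathbb J_t(u\dv\bar u),\qquad u(0)=u_0 .
\end{equation}
By (\ref{J}), $\dv\cB=\bar u\cdot\na u+e^{t\Delta}(u\dv\bar u)$. The two equations thus agree when $\dv\bar u=0$. For $t>0$, (\ref{Heq}) holds with $\cR$ replaced by
\[
\cR'=\cR-\na e^{t\Delta}\PP(u\dv\bar u).
\]
We keep the notation (\ref{vars}) and $v^{new}=u\circ X$.

\begin{prop}\label{stability}
Let $(v_j,\tau_j,u_j)$, $j=1,2$, satisfy (\ref{ode}) and (\ref{oseen2}), with divergence-free initial velocities. Assume that both obey
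\begin{equation}\label{H1}
\|v\|_{(0)}+\|v^{new}\|_{(0)}\le K,\qquad t\|\na v\|_\infty\le K\rho,\qquad\|\tau\|_{\cL}\le K,
\end{equation}
and also $\|\na v\|_\infty\le K$ if $F$ is not affine. Assume that the second obeys in addition
\begin{equation}\label{H2}
\|\tau\|_E\le K,\qquad t\big(\|\na v\|_E+\|\pa_t\tau\|_E+\|g\|_\infty\big)+t^{\frac32}|\na H|_t^+\le K\rho .
\end{equation}
Put $D=\|\delta v\|_{(0)}$ and $D_0=\|\delta\sigma_0\|_q+\sup_tt^{1/2}\rho^{-1}|e^{t\Delta}\delta u_0|_t$. If $T+\int_0^T\rho\,dt/t$ is small in terms of $K$, then
\begin{equation}\label{stab}
\|\delta v^{new}\|_{(0)}+\sup_{0<t\le T}\frac{t|\delta h|_t^+}{\rho(t)}\le CD_0+\ve D .
\end{equation}
\end{prop}

\begin{proof}
Let $D_*=D_0+D+\|\delta v^{new}\|_{(0)}$, which is finite. By (\ref{morrey}), $\|\bar u_j\|_\infty+\|u_j\|_\infty\le C\rho t^{-1/2}$. From (\ref{env}), (\ref{pull}) and the formulas $\bar g=(\na v)M^{-1}$, $g=(\na v^{new})M^{-1}$ we get
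\begin{equation}\label{kin}
t^{-\frac12}|\delta X|_t+|\delta M|_t+t^{\frac12}\big(|\delta\bar u|_t+|\delta u|_t\big)+t\big(|\delta\bar g|_t+|\delta g|_t\big)\le C\rho D_* .
\end{equation}
Hence (\ref{push}) gives
\begin{equation}\label{push2}
|\delta(f\circ X^{-1})|_t^-\le C|\delta f|_t+C\rho D_*\|f_2\|_\infty ,
\end{equation}
and (\ref{pull}), (\ref{morrey}) give
\begin{equation}\label{hH2}
|\delta h-\delta H\circ X_1|_t^+\le C|\na H_2|_t^+|\delta X|_t^+\le C\rho^2t^{-1}D_* .
\end{equation}

We first bound the stress and its Stokes response. Write $\langle f\rangle_r=\|f\|_r+t\rho^{-1}\|\pa_tf\|_r$. From
\[
\|\pa_t\delta\tau\|_q\le C\|\delta\bar g\|_q+C\rho t^{-1}\|\delta\tau\|_q
\]
and Gronwall's inequality, we get $\langle\delta\tau\rangle_q+\langle\delta\Sigma(\tau)\rangle_q\le CD_*$. Also $\langle\delta M\rangle_q\le CD_*$ and $\langle M_j\rangle_\infty\le C$. If $z_j=\QQ^{X_j}f_j$, then (\ref{conj}) gives
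\[
\mathbb L_1\delta z=\QQ\big(A_1\delta f+\delta A\,(f_2-z_2)\big)-\PP\big(\delta M^Tz_2\big).
\]
The operator $\mathbb L_1$ has a bounded inverse in $L^q$. This identity and its time derivative show that $\langle\delta z\rangle_q\le C\langle\delta f\rangle_q+CD_*$, provided that $\langle f_2\rangle_\infty+\langle z_2\rangle_\infty\le C$. By (\ref{K}), $w$ is obtained from $\Sigma(\tau)$ by two such steps. The proviso holds at both steps, by (\ref{H2}) and Theorem \ref{conjthm}. Thus $\langle w_2\rangle_\infty\le C$ and $\langle\delta w\rangle_q\le CD_*$. By (\ref{env}) and (\ref{push2}),
\begin{equation}\label{small1}
t|\delta w|_t+t|\delta S|_t^-+t^2\big|\delta\big((\pa_tw)\circ X^{-1}\big)\big|_t^-\le\ve\rho D_* .
\end{equation}

Next we bound the nonlinear terms. By (\ref{kin}), (\ref{hH2}) and (\ref{small1}), $t|\delta H|_t\le C\rho D_*$. We expand
\[
\delta(g\bar g)=\delta g\,\bar g_1+g_2\,\delta\bar g,\qquad \delta(u\otimes\bar u)=\delta u\otimes\bar u_1+u_2\otimes\delta\bar u,
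\]
and treat $u\dv\bar u=(v^{new}\tr\bar g)\circ X^{-1}$ in the same way. In each product the difference is measured in $L^q$ and the other factor in $L^\infty$. With (\ref{kin}) and (\ref{push2}), this gives
\begin{gather*}
t|\delta(u\otimes\bar u)|_t+t^{\frac32}|\delta(u\dv\bar u)|_t^-\le C\rho^2D_*,\\
t^2\Big(|\delta\bar u\cdot\na H_2|_t+|\bar u_1\cdot\na\delta H|_t^-+\big|\delta\big((g\bar g)\circ X^{-1}\big)\big|_t^-\Big)\le C\rho^2D_* .
\end{gather*}
In view of (\ref{dR}), (\ref{J}) and (\ref{small1}),
\begin{equation}\label{small2}
t|\delta(S-\cB)|_t^-+t^2|\delta\cR'|_t^-\le\ve\rho D_* .
\end{equation}

We use (\ref{oseen2}) for the low frequencies of $\delta u$:
\[
e^{t\Delta}\delta u(t)=e^{2t\Delta}\delta u_0+\int_0^te^{(2t-s)\Delta}\PP\dv\delta(S-\cB)(s)\,ds .
\]
The integrand is bounded in $L^q$ by $Ct^{-1/2}s^\nu|\delta(S-\cB)|_s^-$. By (\ref{small2}) and (\ref{env}),
\begin{equation}\label{low}
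t^{\frac12}|e^{t\Delta}\delta u(t)|_t\le\rho\,(CD_0+\ve D_*).
\end{equation}
We use the equation for $H$ only on $[t/3,t]$:
\[
\delta H(t)=e^{\frac{2t}3\Delta}(\na\delta u-\KK\delta S)(t/3)+\int_{t/3}^te^{(t-s)\Delta}\delta\cR'(s)\,ds .
\]
On this interval $|e^{(t-s)\Delta}f|_t^+\le C(1-s/t)^{-\frac12-\mu}|f|_s^-$, and $\frac12+\mu<1$. By (\ref{low}) at time $t/3$, (\ref{small1}) and (\ref{small2}),
\[
t|\delta H|_t^+\le\rho\,(CD_0+\ve D_*).
\]
The same bound follows successively for $t|\delta h|_t^+$ by (\ref{hH2}), for $t|\delta g|_t$ by (\ref{small1}), and for $t|\na\delta u|_t^-$ by (\ref{push2}). Since $\delta u=e^{t\Delta}\delta u-\mathbb J_{t,i}\pa_i\delta u$, it holds for $t^{1/2}|\delta u|_t$ as well, by (\ref{J}) and (\ref{low}). Finally,
\[
|\delta v^{new}|\le|\delta u\circ X_1|+\|g_2\|_\infty|\delta X|,\qquad \na\delta v^{new}=\delta g\,M_1+g_2\,\delta M .
\]
So the left side of (\ref{stab}) is at most $CD_0+\ve D_*$. We absorb the term $\ve\|\delta v^{new}\|_{(0)}$ and obtain (\ref{stab}).
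\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (C)]
Let the index $2$ refer to the solution in (A), and the index $1$ to another Lipschitz solution with the same data. We increase $q$ so that $\nu\le\frac14$ and $\kappa\theta+\nu<1$, and we take $\rho=t^{\nu/4}$. On a short interval both solutions obey (\ref{H1}), and the second obeys (\ref{H2}) by (\ref{tauest}) and (\ref{Hest}). Since $v_j^{new}=v_j$ and $D_0=0$, (\ref{stab}) gives $D\le\ve D$. So the solutions agree for a short time.

Now suppose that they agree up to a time $t_0$. Then $u(t_0)\in\cW$, and $\sigma(t_0)$ belongs to an admissible algebra. By what we have just proved, both solutions coincide, for a short time after $t_0$, with the solution that (A) produces from these data. By weak continuity they agree on the whole interval.
\end{proof}

For $p>d$ we use the standard heat kernel norm of $B=B^{d/p-1}_{p,1}$,
\[
\|f\|_B=\int_0^1t^{\frac12-\frac d{2p}}\|e^{t\Delta}f\|_p\frac{dt}t .
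\]
The critical spaces with smaller $p$ embed in this one.

\begin{thm}\label{rough}
Let $F$ be affine, let $d<p<\infty$, and let $E$ be a layered algebra. Let $\sigma_0\in E$, and let $u_0\in B^{d/p-1}_{p,1}$ be divergence-free.

\noindent (A) There are $T>0$ and a solution of (\ref{sys}) such that $\sigma\in L^\infty(0,T;\cL)$ and, for some envelope $\rho$ (with $q=p$),
\begin{equation}\label{kato}
t^{\frac12-\frac d{2p}}\|u(t)\|_p+t^{1-\frac d{2p}}\|\na u(t)\|_p+t\|\na u(t)\|_\infty\le\rho(t).
\end{equation}
It is the only solution with these properties. Moreover, $\na X-I$ and $\tau$ belong to $C([0,T];E)$, and $\na v\in L^1(0,T;E)$.

\noindent (B) The same $T$ serves for all divergence-free velocities and all stresses in a neighborhood of $(u_0,\sigma_0)$ in $B\times E$. In this neighborhood,
\[
\sup_{t\le T}\big(\|\delta X\|_p+\|\na\delta X\|_E+\|\delta\tau\|_E\big)+\int_0^T\|\na\delta v\|_E\,dt\le C\big(\|\delta u_0\|_B+\|\delta\sigma_0\|_E\big).
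\]
\end{thm}

\begin{proof}
We take $q=p$ and $\gamma<\min\{\frac23,1-\frac dp\}$, so that (\ref{exps}) holds. The layered algebra satisfies
\begin{equation}\label{scaleE}
\|f\|_E\le C|f|_t^+,\qquad 0<t\le1 .
\end{equation}
To see this, take $\ell_k=0$ when $2^{-k}>\sqrt t$ and use $\|f\|_{B_k}\le C2^{kd/p}\|f\|_p$. Take $\ell_k=f(x)$ for the remaining $k$.

For $f\in B$ let
\[
\rho_f(t)=\int_0^1\min\{s/t,t/s\}^{\nu/4}\,s^{\frac12}|e^{s\Delta}f|_s\frac{ds}s .
\]
Then $\int_0^1\rho_f\,dt/t\le C\|f\|_B$. Also $t^{1/2}|e^{t\Delta}f|_t\le C\rho_f(t)$, because $\|e^{t\Delta}f\|_p$ is nonincreasing. We take the envelope $\rho=t^{\nu/4}+\rho_{u_0}$. We work in the ball $\|v\|_{(1)}\le\Gamma$ of fields with $v\in C((0,T];\cW)$ and $\na v\in C((0,T];E)$. As before, $C_0$ does not depend on $\Gamma$.

We have $\|M-I\|_E\le\ve$. Because $F$ is affine, the right side of (\ref{ode}) and its Lipschitz constant in $\tau$ are bounded in $E$ by $C\rho/t$, which is integrable. Hence, with Theorem \ref{conjthm},
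\begin{equation}\label{roughlag}
\begin{gathered}
\|\tau\|_E+\|w\|_E\le C_0,\qquad \|\pa_t\tau\|_E+\|\pa_tw\|_E\le C\rho/t,\\
\|\delta M\|_E+\|\delta\tau\|_E+\|\delta w\|_E\le C\|\delta\sigma_0\|_E+\ve\|\delta v\|_{(1)} .
\end{gathered}
\end{equation}
By (\ref{J}) and (\ref{morrey}), $\|\cB\|_p\le C\rho t^{-1/2}\|u\|_p$. By (\ref{env}) with $j=2$, Duhamel's formula for (\ref{oseen2}) is a contraction in the norm $\sup_tt^{1/2}\rho^{-1}|u|_t$. Its solution obeys $t^{1/2}|u|_t\le C_0\rho$, and therefore $t|H|_t^-\le C_0\rho$. By maximal regularity, $\na u$ is in $L^p$ in space and time away from $t=0$.

Fix $t$. For $\frac14\le s\le1$, set $\tilde H(y,s)=t\rho(t)^{-1}H(\sqrt t\,y,ts)$ and $\tilde u(y,s)=\sqrt t\,\bar u(\sqrt t\,y,ts)$. Then
\[
\pa_s\tilde H-\Delta\tilde H=-\tilde u\cdot\na\tilde H-\TT(\tilde H\na\tilde u)+\tilde f,\qquad \|\tilde H(\tfrac14)\|_{W^{-1,p}}\le C_0 .
\]
Here $\tilde f$ collects the rescaled terms $(\pa_tw)\circ X^{-1}$, $\TT(\KK S\,\na\bar u)$ and $\cR'-\cR$. Thus
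\[
\|\tilde u\|_{W^{1,\infty}}+\|\tilde f\|_p\le C\big(\rho(t)+t^{1-\nu}\big)\le1 .
\]
Duhamel's formula and the singular Gronwall inequality give $\|\tilde H(s)\|_p\le C_0(s-\frac14)^{-1/2}$. Starting from $s=\frac12$, the argument that led to (\ref{Hest}) gives $\|\na\tilde H(s)\|_p\le C_0(s-\frac12)^{-1/2}$, and then $\|\tilde H(1)\|_{\gamma,p}+\|\na\tilde H(1)\|_{\gamma,p}\le C_0$. In the original variables,
\[
t|H|_t^++t^{\frac32}|\na H|_t^+\le C_0\rho .
\]
With (\ref{scaleE}) and $\na v^{new}=(h+w)M$, this yields $\|v^{new}\|_{(1)}\le C_0$. Continuity in time follows as before. So the ball is invariant for $\Gamma=C_0$, and (\ref{H1}), (\ref{H2}) hold for all its elements. By (\ref{stab}), (\ref{scaleE}) and (\ref{roughlag}),
\begin{equation}\label{contraction2}
\|\delta v^{new}\|_{(1)}\le C\big(D_0+\|\delta\sigma_0\|_E\big)+\ve\|\delta v\|_{(1)} .
\end{equation}
Thus the map has a fixed point. There $\bar u=u$ is divergence-free, so we have a solution of (\ref{sys}). It obeys (\ref{kato}) with a multiple of $\rho$.

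Suppose that another solution obeys (\ref{kato}) with an envelope $\rho'$. It satisfies (\ref{H1}) for the envelope $\rho+\rho'$, and Proposition \ref{stability} shows that the two agree for a short time. At later times both are Lipschitz solutions, and the continuation argument for Theorem \ref{main} (C) applies. This proves (A).

For (B), let $u_{0,1}\ne u_{0,2}$ be within distance $\eta$ of $u_0$. We use the envelope
\[
\rho=t^{\nu/4}+\rho_{u_0}+\rho_{u_{0,1}-u_0}+\rho_{u_{0,2}-u_0}+\eta\,\frac{\rho_{\delta u_0}}{\|\delta u_0\|_B};
\]
the last term is omitted if $\delta u_0=0$. The quantity $T+\int_0^T\rho\,dt/t$ is small, uniformly in the pair, if $T$ and $\eta$ are small. Also $D_0\le C\eta^{-1}\|\delta u_0\|_B+C\|\delta\sigma_0\|_E$. Now (B) follows from (\ref{contraction2}) and (\ref{roughlag}).
\end{proof}

\section{Convex drops}
A drop that violates (\ref{dini}) will be seen to have an unbounded Stokes response. We must also show that the nonlinear evolution cannot remove this singularity. To this end we repeat the estimates of the third section over finitely many scales.

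Fix a point $x$, an integer $N\ge0$, a function $\phi=\phi_x$ with $|\na\phi|\le\Lambda$, and unit vectors $e_k$. Given $\sigma_0\in\cL$, let
\[
Z=1+\sum_{k\le N}\big(\|\na\phi-e_k\|_{B_k}+\omega_k(\sigma_0)\big).
\]
We now take $q>\max\{p,2d+4\}$, write $o_k(f)=\inf_c\|f-c\|_{B_k}$, and define
\[
|f|_\flat=\|f\|_\infty+\frac1Z\sum_{k\le N}\omega_k(f),\qquad |f|_\sharp=\|f\|_q+\inf_{f=f'+f''}\Big(|f'|_\flat+\frac1Z\sum_{k\le N}o_k(f'')\Big).
\]
These are finite on $L^\infty$ and on $L^q$ respectively. By (\ref{omega}), $|\cdot|_\flat$ is an algebra norm, and $|\na\phi|_\flat+|\sigma_0|_\flat\le C$. Telescoping the averages of $f''$ gives the second of the bounds
\begin{equation}\label{sharp}
\sum_{k\le N}\omega_k(f)\le Z|f|_\sharp,\qquad \Big|\fint_{B_N}f\Big|\le CZ|f|_\sharp ;
\end{equation}
the first is immediate. Constants in this section may depend on $\Lambda$, but not otherwise on $x$, $N$, $\phi$ or $e_k$.

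\begin{lemma}\label{truncated}
We have $|\KK f|_\sharp\le C|f|_\sharp$. There is $c>0$ such that, if $|M-I|_\flat\le c$, then
\[
|(\KK^X-\KK)f|_\sharp\le C|M-I|_\flat|f|_\sharp .
\]
\end{lemma}
\begin{proof}
By (\ref{K}) it suffices to treat $\QQ$. Let $G\in L^q$ and $f_1,f_2\in L^\infty$ be vector fields. Suppose that in each ball $B_k$, $k\le N$, the field $G-f_1-r_{1,k}$ is curl-free and the field $G-f_2-r_{2,k}$ is divergence-free. We claim that
\begin{equation}\label{local}
|G|_\sharp\le C\Big(\|G\|_q+|f_1|_\flat+|f_2|_\flat+\frac1Z\sum_{k\le N}\big(\|r_{1,k}\|_{B_k}+\|r_{2,k}\|_{B_k}\big)\Big).
\end{equation}
Put $f_3=f_2-f_1$ and $a_k=\omega_k(f_3)+\|f_3\|_\infty(\|\na\phi-e_k\|_{B_k}+2^{-k})$. Lemma \ref{split} gives $f_3=V_k+W_k+r_k$ with
\[
\|r_k\|_{B_k}+\|V_k-(f_3\cdot\na\phi)\na\phi\|_{B_k}\le Ca_k .
\]
The field
\[
G-f_1-V_k-\QQ\big(\one_{B_k}(r_k+r_{2,k})\big)-\PP\big(\one_{B_k}r_{1,k}\big)
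\]
is curl-free and divergence-free in $B_k$, hence harmonic there. Let $G'=f_1+(f_3\cdot\na\phi)\na\phi$. Lemma \ref{camp} applies to $G-G'$ with $\zeta_k\le C(a_k+\|r_{1,k}\|_{B_k}+\|r_{2,k}\|_{B_k})$. Since $\sum_{k\le N}a_k\le CZ|f_3|_\flat$ and $|G'|_\flat\le C(|f_1|_\flat+|f_2|_\flat)$, this proves (\ref{local}).

Now let $f=f'+f''$. We apply (\ref{local}) to $G=\QQ f$, with $f_1=r_{1,k}=0$, $f_2=f'$ and $r_{2,k}=f''-\fint_{B_k}f''$. This gives $|\QQ f|_\sharp\le C|f|_\sharp$.

Next let $z=\QQ^Xf$ and $G=z-\QQ f$. For any constant vectors $c_1,c_2$, the field $M^T(z-c_1)$ is curl-free and the field $A(z-f-c_2)$ is divergence-free. Therefore
\[
G+(M-I)^T(z-c_1)\ \mbox{ is curl-free},\qquad G+(A-I)(z-f-c_2)\ \mbox{ is divergence-free}.
\]
We decompose $z=z'+z''$, and apply (\ref{local}) with
\[
f_1=-(M-I)^Tz',\qquad r_{1,k}=-(M-I)^T\Big(z''-\fint_{B_k}z''\Big),
\]
and with $f_2$, $r_{2,k}$ formed in the same way from $A-I$ and $z-f$. By Theorem \ref{conjthm}, $\|G\|_q\le C\|M-I\|_\infty\|f\|_q$. We obtain
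\[
|G|_\sharp\le C|M-I|_\flat\big(|z|_\sharp+|f|_\sharp\big)\le C|M-I|_\flat\big(|G|_\sharp+|f|_\sharp\big).
\]
For small $c$ the finite quantity $|G|_\sharp$ can be absorbed.
\end{proof}

\begin{prop}\label{necessary}
Let $u_0\in\cW$, and let $u,\sigma\in L^\infty(0,T;\cL)$ solve (\ref{sys}). Assume that $\na u$ is bounded, or that $F$ is affine and $\na u\in L^1(0,T;L^\infty)$. Then for every $\eta>0$ there is $C_\eta$, independent of $x$, $N$, $\phi$ and $e_k$, such that
\[
\Big|\fint_{B_N}\KK\Sigma(\sigma_0)\Big|\le\eta Z+C_\eta .
\]
\end{prop}
\begin{proof}
We may assume that $T\le1$. By maximal regularity, $\na u\in L^q(\Rr^d\times(0,T))$. With $S=\Sigma(\sigma)$, the field $H=\na u-\KK S$ satisfies
\[
\pa_tH-\Delta H=-\na\PP(u\cdot\na u)+\pa_k\KK(u_kS)-\KK\big(D\Sigma(\sigma)F(\na u,\sigma)\big).
\]
The right side is in $L^q(0,T;W^{-1,q})$, and $H(0)\in L^q$. The norm of $e^{t\Delta}$ from $W^{-1,q}$ to $C^{1/2}$ is $O(t^{-\frac34-\frac d{2q}})$. This function is in $L^{q'}(0,T)$ because $q>2d+4$. Thus $\|h(t)\|_{C^{1/2}}\le C\|H(t)\|_{C^{1/2}}\le Ct^{-1/2}$.

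The function
\[
\Xi(t)=|M-I|_\flat+|\tau-\sigma_0|_\flat+\|\tau-\sigma_0\|_q
\]
is continuous and vanishes at $t=0$. As long as $\Xi\le c$, (\ref{omega}) gives $|\Sigma(\tau)-\Sigma(\sigma_0)|_\sharp\le C\Xi$ and $|\Sigma(\sigma_0)|_\sharp\le C$. By Lemma \ref{truncated},
\begin{equation}\label{wclose}
|w-\KK\Sigma(\sigma_0)|_\sharp\le C\Xi,\qquad |w|_\sharp\le C .
\end{equation}
Since $g=w+h$, (\ref{sharp}) gives $|g|_\flat\le\|g\|_\infty+Ct^{-1/2}$. Under either hypothesis, (\ref{omega}) gives $|gM|_\flat+|F(g,\tau)|_\flat\le C(1+|g|_\flat)$. Integrating $\pa_tM=gM$ and $\pa_t\tau=F(g,\tau)$, we find
\[
\Xi(t)\le C\int_0^t\big(\|g(s)\|_\infty+\|g(s)\|_q+s^{-\frac12}\big)ds=:\Xi_0(t).
\]
The function $\Xi_0$ is independent of $x$, $N$, $\phi$ and $e_k$, and it tends to zero with $t$. By continuity, these bounds hold as long as $\Xi_0(t)<c$. By (\ref{sharp}) and (\ref{wclose}), for almost every such $t$,
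\[
\Big|\fint_{B_N}\KK\Sigma(\sigma_0)\Big|\le C\Xi_0(t)Z+\|g(t)\|_\infty+\|h(t)\|_\infty .
\]
We choose $t$ so that $C\Xi_0(t)\le\eta$ and $g(t)$ is bounded.
\end{proof}

\begin{thm}\label{drop}
Let $\sigma$ be a symmetric matrix, let $\Sigma(\sigma)=\sigma$, and let $F$ be arbitrary. Let $u_0\in\cW$ be divergence-free, and let $\Omega\subset\Rr^d$ be bounded, open and convex.

\noindent (A) If (\ref{dini}) holds, then for every constant symmetric matrix $S_0$ the system (\ref{sys}) has a unique local Lipschitz solution with $\sigma_0=S_0\one_\Omega$.

\noindent (B) If (\ref{dini}) fails, there is a proper linear subspace $\mathcal S$ of the symmetric matrices, depending only on $\Omega$, such that for $S_0\notin\mathcal S$ there is no Lipschitz solution with $\sigma_0=S_0\one_\Omega$ on any interval $[0,T]$. If $F$ is affine, there is not even a solution with $u,\sigma\in L^\infty(0,T;\cL)$ and $\na u\in L^1(0,T;L^\infty)$.
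\end{thm}

\begin{proof}
Let $\Pi_x\supset\Omega$ be a supporting half space at $x\in\pa\Omega$. The expression in parentheses in (\ref{dini}) equals $\fint_{B(x,r)}|\one_\Omega-\one_{\Pi_x}|$. So (A) follows from Remark \ref{examples} (iii) and Theorem \ref{main}.

We prove (B). There are $r_0$ and $L_0$, depending only on $\Omega$, with the following property. For each $x\in\pa\Omega$ there are orthonormal coordinates $y=(y',y_d)$ centered at $x$ in which $\Omega$ coincides in $B(x,r_0)$ with $\{y_d>\Theta(y')\}$, where $\Theta$ is convex and $L_0$-Lipschitz on $\Rr^{d-1}$. Let $\xi$ be a subgradient of $\Theta$ at $0$, and put
\[
\Theta_0(y')=\Theta(y')-\xi\cdot y'\ge0,\qquad \phi=\frac{y_d-\Theta(y')}{\sqrt{1+|\xi|^2}},\qquad e_k=e=\frac{(-\xi,1)}{\sqrt{1+|\xi|^2}} .
\]
We introduce
\[
m_k=2^{kd}\int_{|y'|<2^{-k}}\Theta_0\,dy',\qquad \mathcal I(x,N)=\int_{|y'|<1}\frac{\Theta_0(y')}{\max\{|y'|,2^{-N}\}^d}\,dy' .
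\]
Then $m_k\le C$ for all integers $k$, and $\sum_{0\le k\le N}m_k\le C\mathcal I(x,N)$. For $2^{-k-1}<r\le2^{-k}\le r_0$, the expression in parentheses in (\ref{dini}) is at most $Cm_k$. Since (\ref{dini}) fails, there are $x_n$ and $N_n$ with $\mathcal I_n=\mathcal I(x_n,N_n)\to\infty$.

Because $\Theta_0$ is convex and nonnegative,
\[
\sup_{|y'|<2^{-k}}|\na\Theta_0|\le2^k\sup_{|y'|<2^{1-k}}\Theta_0\le Cm_{k-2}.
\]
Also $\omega_k(S_0\one_\Omega)=0$ when $2^{-k}\le r_0$. Therefore $Z\le C(1+\mathcal I(x,N))$. By Proposition \ref{necessary}, a solution of either kind can exist only if $S_0$ belongs to the linear space
\[
\mathcal S=\Big\{S_0:\ \frac1{\mathcal I_n}\fint_{B(x_n,2^{-N_n})}\KK(S_0\one_\Omega)\to0\Big\}.
\]

It remains to show that $\mathcal S$ is proper. Let $S^{il}$ be the symmetric matrix with entries $S^{il}_{km}=\delta_{ik}\delta_{lm}+\delta_{lk}\delta_{im}$. From (\ref{K}), $\tr\PP=d-1$ and $\PP\QQ=0$ we get
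\[
\sum_i\big(\KK(S^{il}\one_\Omega)\big)_{ij}=-(d-1)\QQ_{jl}\one_\Omega .
\]
If $\mathcal S$ contained all symmetric matrices, the averages of the matrix $(\QQ_{ij}\one_\Omega)$ over $B(x_n,2^{-N_n})$ would be $o(\mathcal I_n)$.

On the other hand, in the coordinates above, the Newtonian potential of $|B_N|^{-1}\one_{B_N}$ has gradient $c_d\,y\max\{|y|,2^{-N}\}^{-d}$, with $c_d>0$. By the divergence theorem, with $n$ the outer normal,
\[
\fint_{B_N}\QQ_{ij}\one_\Omega=c_d\int_{\pa\Omega}\frac{n_i\,y_j}{\max\{|y|,2^{-N}\}^d}\,d\mathcal H^{d-1}.
\]
We take $i=d$ and contract the index $j$ with the vector $-e$. On the graph we have $-n_d\,d\mathcal H^{d-1}=dy'$, $e\cdot y=\Theta_0(y')/\sqrt{1+|\xi|^2}$ and $|y|\le C|y'|$. The part of $\pa\Omega$ outside $B(x,r_0)$ contributes a bounded amount. So the averaged matrix has norm at least $c\,\mathcal I(x,N)-C$, with $c>0$ depending only on $\Omega$. This is not $o(\mathcal I_n)$, and hence $\mathcal S$ is proper.
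\end{proof}

\begin{rem}
Part (B) applies to the Oldroyd-B model for almost every positive definite $S_0$, and for arbitrarily small ones. It covers every convex drop with an edge or a corner. It also covers $C^1$ convex drops that are given near one point by $y_d>\int_0^{|y'|}\omega(r)dr$, where $\omega$ is a modulus of continuity with $\int_0^1\omega(r)\,dr/r=\infty$.
\end{rem}

\end{document}
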